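# A short proof of the Li–Komaki theorem on shrinkage prediction in Gamma models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Komaki proved that, in $d\ge3$ independent Gamma scale models, the predictive density based on a Markov potential prior is minimax and strictly dominates the Jeffreys predictive density. We give a short, elementary proof of their full theorem. Convergence of the potential follows from the bound $\mathbb E|S_k|\le\sigma\sqrt k$ for a one-dimensional random walk. Integrability, domination and minimaxity all follow from one formula for the ratio of two predictive densities and the inequality $\log t\le t-1$. The proof needs no Fourier analysis, no estimates on logarithms of the marginal densities, and no computation of a Bayes risk.

## 1. The theorem

Fix $a,b\in(0,\infty)^d$ and put $c=a+b$. Operations on vectors are coordinatewise. For an unknown scale $\beta\in(0,\infty)^d$, write $\theta=\log\beta$ and

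$$
p_r(z\mid\beta)=\prod_{i=1}^d\frac{z_i^{r_i-1}e^{-z_i/\beta_i}}{\Gamma(r_i)\beta_i^{r_i}},\qquad z\in(0,\infty)^d .
$$

We observe $X\sim p_a(\cdot\mid\beta)$ and predict an independent $Y\sim p_b(\cdot\mid\beta)$. A *predictive density* is a jointly measurable $q(y\mid x)\ge0$ that integrates to one in $y$ for every $x$. Its loss and risk are

$$
\ell(q)=\log\frac{p_b(Y\mid\beta)}{q(Y\mid X)},\qquad R(\beta,q)=\mathbb E_\beta\,\ell(q).
$$

With $\psi=\Gamma'/\Gamma$, the Jeffreys predictive density $q_J$ and the constant $C_J$ are

$$
q_J(y\mid x)=\prod_i\frac{\Gamma(c_i)}{\Gamma(a_i)\Gamma(b_i)}\frac{x_i^{a_i}y_i^{b_i-1}}{(x_i+y_i)^{c_i}},
$$

$$
C_J=\sum_i\Big[\log\frac{\Gamma(a_i)}{\Gamma(c_i)}-b_i-a_i\psi(a_i)+c_i\psi(c_i)\Big].
$$

Let $L_r$ be the logarithm of a vector with independent $\mathrm{Gamma}(r_i,1)$ coordinates. For a weight $v:\mathbb R^d\to(0,\infty)$, let $q_v$ be the Bayesian predictive density under the prior $v(\theta)\,d\theta$, and put

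$$
n_r(u)=\mathbb E\,v(u-L_r).
$$

Let $D$ have independent coordinates $D_i=-\log B_i$, where $B_i\sim\mathrm{Beta}(a_i,b_i)$. Let $D'$ be a copy of $D$ independent of everything else. Given any target $\theta_0=\log\beta_0\in\mathbb R^d$, define

$$
Qh(u)=\mathbb E\,h(u+D'-D),\qquad f(u)=e^{-\|u-\theta_0\|^2},\qquad w=\sum_{k=0}^\infty Q^kf .
$$

**Theorem** (Li and Komaki [1, Theorem 2.1]). *Let $d\ge3$.*

1. *The series for $w$ converges uniformly, $w$ is continuous, and*
$$
M:=\sum_{k\ge0}\|Q^kf\|_\infty<\infty,\qquad 0<f\le w\le M,\qquad Qw=w-f .
$$
*The prior $w(\theta)\,d\theta$ is improper.*

2. *For $v=w$, the posterior is proper for every $x\in(0,\infty)^d$, and*
$$
q_v(y\mid x)=q_J(y\mid x)\,\frac{n_c(\log(x+y))}{n_a(\log x)} .\tag{1}
$$
*This density is everywhere positive and finite, and integrates to one in $y$.*

3. *For every $\beta$, the losses $\ell(q_J)$ and $\ell(q_w)$ are absolutely integrable, and*
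$$
0\le R(\beta,q_w)<R(\beta,q_J)=C_J<\infty .
$$

4. *Both $q_J$ and $q_w$ are minimax among all predictive densities:*
$$
\inf_q\sup_\beta R(\beta,q)=\sup_\beta R(\beta,q_w)=C_J .
$$

*In particular, $q_J$ is inadmissible.*

## 2. Previous work and what is new

Shrinkage priors were shown to improve prediction in normal models by Komaki [2] and by George, Liang and Xu [3]. Minimaxity of $q_J$ follows from a general theorem of Liang and Barron [4]; see [5] for the scalar Gamma case. Komaki [6] proved that $q_J$ is admissible for $d=1$. Takanashi and McAlinn [7] relate admissibility of flat-prior prediction to recurrence in location models where $X$ and $Y$ have the same law.

The theorem, the prior $w$, and the use of the beta–gamma decomposition to find $Q$ are due to Li and Komaki [1]. Theirs is the only proof I know of. The contribution here is a simpler proof, which replaces each of their three technical steps.

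| Step | Proof in [1] | Proof here |
|---|---|---|
| $M<\infty$ | Fourier inversion, Taylor expansion of the characteristic function, the Riemann–Lebesgue lemma, and a split into low and high frequencies (Lemma 4.1, Proposition 4.2, Appendix B and part of C) | $\mathbb E\lvert S_k\rvert\le\sigma\sqrt k$ in each coordinate |
| Integrability and domination | A criterion with two logarithmic moment hypotheses, verified through Gaussian lower bounds on $n_r$ (Proposition 3.2, Lemma 4.4, Appendix D) | The single inequality $\mathbb E_\beta[q_J/q_w]<1$ |
| Minimax lower bound | Explicit predictive densities and Bayes risks for conjugate priors (Appendix E) | The triangle inequality, applied to the same ratio formula that gives domination |

In the second step we use the same coupling as [1], but we average the ratio $q_J/q_w$ itself before taking any logarithm. This gives a stronger conclusion and makes integrability automatic.

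The $k^{-1/2}$ rate in the lemma below is classical. The device of bounding $\mathbb E[S_kg(u+S_k)]$ from both sides, for a bounded increasing $g$, is borrowed from the concentration inequalities of Stein's method [8; 9, Chapter 3]. Bounding minimax risk by means of increasingly flat priors is also standard.

Beyond elementary measure theory, the proof uses only two textbook facts.

* **(F1)** If $G\sim\mathrm{Gamma}(r,1)$, then $\mathbb EG=r$, and $\log G$ has mean $\psi(r)$ and finite variance $\psi'(r)$.
* **(F2)** If $U\sim\mathrm{Gamma}(r,1)$ and $V\sim\mathrm{Gamma}(s,1)$ are independent, then $U+V\sim\mathrm{Gamma}(r+s,1)$ is independent of $U/(U+V)\sim\mathrm{Beta}(r,s)$.

By (F2) we may take

$$
Z=\log(X+Y),\qquad D=Z-\log X .
$$

For each $\beta$, the vectors $Z$ and $D$ are then independent. Taking $\beta=(1,\dots,1)$ shows that $L_a$ has the law of $L_c-D'$. By (F1), each $D_i$ has finite variance.

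## 3. Proof of the theorem

### Part 1: the potential

**Lemma.** *Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. symmetric real random variables with $0<\sigma^2=\mathbb E\xi^2<\infty$. Put $S_k=\xi_1+\dots+\xi_k$ and $S_0=0$. There is a constant $C$ such that*

$$
\mathbb E\,e^{-(u+S_{k-1})^2}\le C/\sqrt k\qquad\text{for all }u\in\mathbb R,\ k\ge1 .
$$

*Proof.* Let $g(x)=\int_0^xe^{-s^2}ds$. Then $|g|\le1$ and $\kappa:=\mathbb E[\xi g(\xi)]>0$. The AM–GM inequality gives

$$
e^{-(x+s)^2}+e^{-(x-s)^2}\ge2e^{-x^2}e^{-s^2}.
$$

Integrating over $0\le s\le t$ and multiplying by $t$, we get

$$
t\,[g(x+t)-g(x-t)]\ge2e^{-x^2}\,t\,g(t).
$$

Both sides are even in $t$, so this holds for all real $t$. Put $t=\xi$ and take expectations. By symmetry of $\xi$, the result is $\mathbb E[\xi g(x+\xi)]\ge\kappa e^{-x^2}$.

Apply this to $\xi_k$, conditionally on $x=u+S_{k-1}$. Since $\xi_1,\dots,\xi_k$ are exchangeable,

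$$
k\kappa\,\mathbb E\,e^{-(u+S_{k-1})^2}\le k\,\mathbb E[\xi_k\,g(u+S_k)]=\mathbb E[S_k\,g(u+S_k)]\le\mathbb E|S_k|\le\sigma\sqrt k .\qquad\square
$$

The coordinates of $D'-D$ are independent and symmetric, with finite positive variances. The function $f$ is a product over coordinates. So $Q^{k-1}f(u)$ is a product of $d$ expectations of the form in the lemma, and

$$
\|Q^{k-1}f\|_\infty=O(k^{-d/2}).
$$

For $d\ge3$ this gives $M<\infty$ and uniform convergence. Each term is positive, and is continuous by dominated convergence. Hence $w$ is continuous and $0<f\le w\le M$. Applying $Q$ term by term gives $Qw=w-f$. Finally, $Q$ preserves Lebesgue integrals, so $\int w=\sum_k\int f=\infty$.

### Part 2: the predictive density and the ratio formula

Let $v$ be any bounded, positive, measurable weight, so that $n_a$ and $n_c$ are bounded and positive. If $\lambda_r$ is the density of $L_r$, then $p_r(z\mid e^\theta)=\lambda_r(\log z-\theta)/\prod_iz_i$. Therefore

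$$
\int p_r(z\mid e^\theta)\,v(\theta)\,d\theta=\frac{n_r(\log z)}{\prod_iz_i}\in(0,\infty).\tag{2}
$$

With $r=a$, this shows that every posterior is proper. Thus $q_v(\cdot\mid x)$ is a probability mixture of densities and integrates to one. The definitions give

$$
p_a(x\mid\beta)\,p_b(y\mid\beta)=q_J(y\mid x)\,p_c(x+y\mid\beta)\prod_i\frac{x_i+y_i}{x_i}.
$$

Integrate against the prior and divide by the marginal of $x$, using (2) for both. This gives (1) and proves Part 2.

From now on, predictive densities are evaluated at $(Y\mid X)$, and $p$ means $p_b(Y\mid\beta)$. Since $L_a$ has the law of $L_c-D'$, we have $n_a(u)=\mathbb E\,n_c(u+D')$. Substituting $\log X=Z-D$ in (1) gives the **ratio formula**

$$
\boxed{\ \frac{q_J}{q_v}=\mathbb E'\,\frac{n_c(Z+D'-D)}{n_c(Z)}\ }\tag{3}
$$

where $\mathbb E'$ averages over $D'$ only.

### Part 3: integrability and domination

With $U=X/\beta$ and $V=Y/\beta$,

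$$
\ell(q_J)=\sum_i\Big[\log\frac{\Gamma(a_i)}{\Gamma(c_i)}-V_i-a_i\log U_i+c_i\log(U_i+V_i)\Big].
$$

The law of this variable does not depend on $\beta$. By (F1) it is integrable, with mean $C_J$.

Now take $v=w$. Since $Qw<w$ everywhere, Tonelli's theorem gives

$$
Qn_c(u)=\mathbb E\,(Qw)(u-L_c)<n_c(u)\qquad\text{for every }u.
$$

As $D$ is independent of $Z$, taking expectations in (3) yields

$$
\mathbb E_\beta\,\frac{q_J}{q_w}=\mathbb E_\beta\,\frac{Qn_c(Z)}{n_c(Z)}<1 .\tag{4}
$$

Apply $\log t\le t-1$ with $t=q_w/p$ and with $t=q_J/q_w$:

$$
1-\frac{q_w}{p}\ \le\ \ell(q_w)\ \le\ \ell(q_J)+\frac{q_J}{q_w}-1 .\tag{5}
$$

The left side is integrable with mean $0$, because $q_w$ integrates to one in $y$. The right side is integrable with mean strictly below $C_J$, by (4). Hence $\ell(q_w)$ is absolutely integrable and $0\le R(\beta,q_w)<C_J$. This proves Part 3 and the inadmissibility of $q_J$.

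### Part 4: minimaxity

Let $q$ be any predictive density. The left inequality in (5) holds for $q$ as well, so $R(\beta,q)$ is well defined in $[0,\infty]$.

For $\varepsilon>0$, let $v$ be the probability density proportional to $e^{-\varepsilon\|\theta\|}$. By the triangle inequality, $v(u+z)\ge e^{-\varepsilon\|z\|}v(u)$ for all $u,z$. The function $n_c$, an average of translates of $v$, satisfies the same inequality. So (3) and Jensen's inequality give

$$
\log(q_J/q_v)\ge-\varepsilon\,\mathbb E'\|D'-D\|.
$$

Using $\log t\le t-1$ once more,

$$
\ell(q)=\ell(q_J)+\log\frac{q_J}{q_v}+\log\frac{q_v}{q}\ \ge\ \ell(q_J)-\varepsilon\,\mathbb E'\|D'-D\|+1-\frac{q}{q_v}.
$$

Now let $\theta$ be random with density $v$. Under the joint law, $q_v$ is the conditional density of $Y$ given $X$, so $q/q_v$ has mean one. Every term on the right is thus integrable, and taking expectations gives

$$
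\sup_\beta R(\beta,q)\ \ge\ \int R(e^\theta,q)\,v(\theta)\,d\theta\ \ge\ C_J-\varepsilon\,\mathbb E\|D'-D\| .
$$

Letting $\varepsilon\downarrow0$ shows that every $q$ has supremum risk at least $C_J$. By Part 3, both $q_J$ and $q_w$ attain this bound. The theorem is proved. $\blacksquare$

## 4. Two by-products

Nothing in this section is needed for the theorem. We keep $d\ge3$.

**The quantitative bound of [1, Corollary 4.5].** For $v=w$ we have $n_c-Qn_c=h$, where $h(u)=\mathbb Ef(u-L_c)$, and $n_c\le M$. Let $L_c'$ be an independent copy of $L_c$. Then (4), (5), Jensen's inequality and (F1) give

$$
\begin{aligned}
C_J-R(\beta,q_w)&\ge\mathbb E_\beta\frac{h(Z)}{n_c(Z)}\ge\frac1M\,\mathbb Ef(\theta+L_c'-L_c)\\
&\ge\frac1M\exp\Big\{-\|\theta-\theta_0\|^2-2\sum_i\psi'(c_i)\Big\}.
\end{aligned}
$$

**General sources.** Section 6 of [1] announces the following extension and defers its full justification, including posterior normalization and logarithmic integrability. Our argument gives it quickly.

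**Corollary.** *Let $\nu$ be a nonzero finite measure on $\mathbb R^d$, for example a point mass. Let $\mu=\sum_{k\ge0}Q^k\nu$, where $Q$ acts by convolution with the law of $D'-D$. Then Parts 2–4 of the theorem hold for the prior $\mu(d\theta)$, with $n_r=\lambda_r*\mu$.*

*Proof.* Put $h=\lambda_c*\nu>0$, so that $n_c=\sum_kQ^kh$. With $\alpha=\min_ic_i$, there are constants $C_1,C_2$ such that

$$
\lambda_c(s)=\prod_i\frac{\exp(c_is_i-e^{s_i})}{\Gamma(c_i)}\le C_1e^{-\alpha\|s\|}\le C_2\int e^{-\|s-t\|^2}e^{-\alpha\|t\|}\,dt .
$$

The last step uses $\|t\|\le\|s\|+\|s-t\|$. Thus $h$ is bounded above by a mixture of translates of $f$ with finite total mass. Since $Q$ commutes with translations, Part 1 shows that $n_c$ is bounded. Consequently $Qn_c=n_c-h<n_c$.

Also $\lambda_a(s)=\mathbb E\lambda_c(s+D')$ for every $s$, since both sides are continuous densities of $L_a$. Hence $n_a(u)=\mathbb En_c(u+D')$, which is positive and bounded. Formula (2) holds with $\mu(d\theta)$ in place of $v(\theta)\,d\theta$, by the definition of $n_r$.

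These are the only properties of the prior used in Parts 2 and 3. The lower bound in Part 4 does not involve it. $\square$
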